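\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{closure}[theorem]{Closure algorithm}
\newtheorem*{gencontext}{General context}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\LT}{LT}
\DeclareMathOperator{\LM}{LM}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Hm}{\mathbf{H}_m}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{The syzygy theorem for Bézout rings\\ by truncation of a Koszul complex}
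\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short constructive proof of the syzygy theorem of Gamanda, Lombardi,
Neuwirth, and Yengui. Over any discrete ring, a polynomial module with a finite
Gröbner basis is resolved by the part of a Koszul complex that is supported on
a suitable finite set of monomials. Over a Bézout domain, this is already the
required finite free resolution. Over a coherent Bézout ring, it yields a free
resolution whose modules of leading terms are eventually periodic.
\end{abstract}

\noindent MSC 2020: 13D02, 13P10, 13F05.

\smallskip\noindent Keywords: Syzygy theorem, free resolution, Koszul complex,
Gröbner basis, Bézout ring, constructive algebra.

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

All arguments in this note are constructive in the sense of Bishop
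(see~\cite{MRR}). Its aim is a simpler proof of the syzygy theorem
of~\cite{GLNY} for modules whose module of leading terms is finitely generated
for some monomial order. Theorem~\ref{domain} treats Bézout domains and
contains \cite[Theorems 5.5 and 6.2]{GLNY}. Theorem~\ref{general} allows
zerodivisors and extends \cite[Theorem 5.8]{GLNY} to coherent Bézout rings,
strict or not. The statements for $\ZZ$, for $\ZZ/N\ZZ$, and for rings of small
dimension follow in Section~\ref{sec:grobner}.

The proof in~\cite{GLNY} and its extension to coherent rings in~\cite{LNY} use
Schreyer's method, of which \cite{BS} gives a concise account over a field.
One finds generators for the syzygies of a list of terms, lifts them to a
Gröbner basis for an induced order, and repeats, removing one indeterminate at
a time. In~\cite{GLNY} this is done over valuation rings and then globalised.

Here the resolution is written down at once, and a single descent on monomials
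proves its exactness over an arbitrary discrete ring
(Theorem~\ref{truncation}). The Bézout hypothesis enters only afterwards, to
make some ideals of leading coefficients principal. We need no S-polynomials,
no syzygies of terms, no induction on the indeterminates, and no localisation.
In exchange, the free modules may have larger rank.

\section{Gröbner bases over a discrete ring}

Let $\R$ be a commutative ring. It is \emph{discrete} if equality is decidable;
this holds as soon as $\R$ has a divisibility test. It is a \emph{Bézout ring}
if its finitely generated ideals are principal. If it is moreover
\emph{coherent}, then the annihilator of each element is principal, and this is
all we shall use of coherence.

Put $S=\R[X]=\R[X_1,\dots,X_n]$ with $n\ge1$, and let $\Hm$ be a free
$S$-module with basis $(e_1,\dots,e_m)$. Its \emph{monomials} are the vectors
$X^\alpha e_\ell$. A monomial $N$ \emph{divides} $N'$ if $N'=X^\alpha N$, and
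then $N'/N$ denotes $X^\alpha$. A \emph{monomial order} is a total order on the
monomials that is preserved by multiplication by each $X_j$ and satisfies
$X_jN>N$. As in~\cite{GLNY}, we use the standard consequence of Dickson's lemma
that every strictly descending process on monomials stops.

For $u\neq0$, we write $\LM(u)$ and $\LT(u)$ for the leading monomial and the
leading term. For a submodule~$U$, the module generated by the leading terms of
its nonzero elements is denoted by $\LT(U)$.

\begin{gencontext}
The ring $\R$ is discrete, $\Hm$ carries an arbitrary monomial order, and
$U\subseteq\Hm$ is a submodule such that $\LT(U)$ is finitely generated. We fix
a \emph{Gröbner basis} of~$U$, i.e.\ nonzero vectors $g_1,\dots,g_s\in U$ whose
leading terms generate $\LT(U)$. We write $\LT(g_i)=c_iN_i$ with $c_i\in\R$ and
$N_i=\LM(g_i)$, and we fix $\delta\in\NN^n$ such that the exponent of $X_k$ in
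each $N_i$ is at most~$\delta_k$.
\end{gencontext}

The Gröbner property will be used in the following form. Let $u\in U$ have
leading term $cN$. Express $cN$ by means of the $c_iN_i$ and compare the
coefficients of $N$: this gives $c=\sum_{N_i\mid N}a_ic_i$ with $a_i\in\R$.
Hence
\begin{equation}\label{star}
u^*=\sum_{N_i\mid N}a_i\,(N/N_i)\,g_i
\quad\text{satisfies}\quad \LT(u^*)=\LT(u).
\end{equation}

\section{The truncated Koszul complex}

The complex of Section~\ref{sec:koszul} is classical. Over a field,
Sköldberg~\cite{Sk} reduces it by discrete Morse theory to the minimal
resolution of a module with initially linear syzygies; see~\cite{AFSS} for
Pommaret bases. The weights used below are analogous to his grouping of basis
vectors by monomials. We pass to a subcomplex instead, so that the differential
is unchanged and no coefficient has to be inverted. For one indeterminate,
truncation by degree is a device of Swan's (see \cite[Chapter~II]{Lam}).

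\subsection{A finite set of monomials}

We need a finite set $\Gamma$ of monomials of $\Hm$ with three properties:
\begin{enumerate}
\item[(a)] $X^\delta e_1,\dots,X^\delta e_m\in\Gamma$;
\item[(b)] if $N\in\Gamma$, then every divisor of $N$ is in $\Gamma$;
\item[(c)] if $N\in\Gamma$ and $N_i\mid N$, then every monomial of
$(N/N_i)g_i$ is in $\Gamma$.
\end{enumerate}
It is produced by a variant of Faugère's symbolic preprocessing~\cite{Fau}.

\begin{closure}
Begin with the monomials in (a), all unmarked. As long as there are unmarked
monomials, mark the largest one, $N$, and add to the set the missing monomials
that (b) and (c) require for~$N$.
\end{closure}

Each step adds finitely many monomials, all smaller than $N$. So monomials are
marked in strictly decreasing order, and the algorithm stops.

\subsection{The Koszul complex}\label{sec:koszul}

Take new indeterminates $Y=(Y_1,\dots,Y_n)$. For an $\R$-module $V$, let
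$V[Y]=V\otimes_\R\R[Y]$. Let $(\omega_1,\dots,\omega_n)$ be the canonical basis
of $\R^n$. For a subset $J=\{j_1<\dots<j_q\}$ of $\{1,\dots,n\}$, put
$\omega_J=\omega_{j_1}\wedge\dots\wedge\omega_{j_q}$ and
$X_J=X_{j_1}\cdots X_{j_q}$. The Koszul complex $K$ of the elements $Y_j-X_j$
acting on $U[Y]$ is given by
\begin{equation}\label{d}
K_q=\bigoplus_{|J|=q}U[Y]\,\omega_J,\qquad
d(uY^\beta\omega_J)=\sum_{j\in J}\pm(Y_j-X_j)\,uY^\beta\omega_{J\setminus\{j\}},
\end{equation}
the sign being $(-1)^{|\{i\in J\,;\,i<j\}|}$. In particular $d=0$ on $K_0$. It
satisfies $d^2=0$ and
\begin{equation}\label{leibniz}
d(\omega_k\wedge z)=(Y_k-X_k)z-\omega_k\wedge dz.
\end{equation}
Let $\pi\colon K_0=U[Y]\to U$ be the substitution of $X$ for $Y$. It is
$\R[Y]$-linear if $Y_j$ acts on the target as $X_j$. With this action, a
resolution of $U$ over $\R[Y]$ becomes a resolution over $S$ by renaming the
indeterminates.

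\begin{lemma}[Classical, compare {\cite[Lemma 1]{Sk}}]\label{koszul}
The sequence $0\to K_n\to\dots\to K_0\xrightarrow{\pi}U\to0$ is exact.
\end{lemma}

\begin{proof}
Put $Z_j=Y_j-X_j$. Each element of $U[Y]$ is uniquely a sum
$\sum u_\beta Z^\beta$ with $u_\beta\in U$, and $\pi$ sends it to $u_0$. Thus
$K$ is the direct sum, over $\gamma\in\NN^n$, of the complexes of $\R$-modules
spanned by the $uZ^\beta\omega_J$ with $Z^\beta\prod_{j\in J}Z_j=Z^\gamma$. The
summand for $\gamma=0$ is $U$ in degree~$0$. On a summand with $\gamma_k>0$,
the map $h(z)=(\omega_k\wedge z)/Z_k$ is well defined, and \eqref{leibniz}
gives $dh+hd=\mathrm{id}$. So that summand is exact.
\end{proof}

\subsection{The truncation}

Consider the $\R$-modules
\[
V_J=\{\,u\in U\;;\;\text{every monomial of $X_Ju$ is in $\Gamma$}\,\}
\]
and put $K^\Gamma_q=\bigoplus_{|J|=q}V_J[Y]\,\omega_J$.

\begin{theorem}[Truncation over a discrete ring]\label{truncation}
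The maps $d$ and $\pi$ restrict to an exact sequence of $\R[Y]$-modules
\[
0\to K^\Gamma_n\to\dots\to K^\Gamma_1\to K^\Gamma_0\to U\to0.
\]
\end{theorem}

\begin{proof}
Write each $z\in K$ as a sum of \emph{components} $uY^\beta\omega_J$, one for
each pair $(\beta,J)$. The \emph{weights} of such a component are the monomials
of $X_Ju$, and the weights of $z$ are those of its components. So
$z\in K^\Gamma$ iff all its weights are in~$\Gamma$. In \eqref{d}, the part
with factor $X_j$ has the same weights as $uY^\beta\omega_J$, and the part with
factor $Y_j$ has these weights divided by $X_j$. Therefore $d$ does not raise
the largest weight, and $K^\Gamma$ is a subcomplex by~(b). We claim that
\begin{equation}\label{claim}
z\in K_q\ \text{ and }\ dz\in K^\Gamma
\quad\Longrightarrow\quad z\in K^\Gamma_q+dK_{q+1}.
\end{equation}
This implies the theorem. Indeed, for $q=0$ it gives
$\pi(K_0^\Gamma)=\pi(K_0)=U$. Moreover, an element of $K^\Gamma_q$ that is
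killed by $d$ (by $\pi$ if $q=0$) has the form $dz$ by Lemma~\ref{koszul}, and
\eqref{claim} allows us to take $z$ in $K^\Gamma_{q+1}$.

To prove \eqref{claim}, let $z\ne0$ have largest weight $W$. Call a component
\emph{heavy} if $W$ is one of its weights. Changing $z$ modulo
$K^\Gamma_q+dK_{q+1}$ affects neither side of \eqref{claim}. By descent on $W$,
it suffices to make all weights smaller than $W$ by such changes.

\emph{Case 1: $W\in\Gamma$.} Let $uY^\beta\omega_J$ be heavy, so that
$X_J\LM(u)=W$. By \eqref{star}, $X_Ju^*$ is an $\R$-linear combination of
vectors $(W/N_i)g_i$, so $u^*\in V_J$ by~(c). Subtracting $u^*Y^\beta\omega_J$
for each heavy component leaves only weights smaller than~$W$.

\emph{Case 2: $W\notin\Gamma$.} By (a) and (b), there is a $k$ such that the
exponent of $X_k$ in $W$ exceeds~$\delta_k$. Let $uY^\beta\omega_J$ be heavy
with $k\notin J$. Then $X_k$ divides each quotient $N/N_i$ in \eqref{star}, so
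$u^*=X_kv$ with $v\in U$. Add to $z$ the boundary
\[
d(\omega_k\wedge vY^\beta\omega_J)
=-u^*Y^\beta\omega_J+vY_kY^\beta\omega_J-\omega_k\wedge d(vY^\beta\omega_J),
\]
whose weights are at most $W$. The first term on the right cancels the leading
term of~$u$, the second has weights smaller than $W$, and the third involves
only index sets containing~$k$. After doing this for each such component, every
heavy component has $k$ in its index set.

Now no heavy component is left at all. For suppose that $uY^\beta\omega_J$ is
one. It contributes $\pm X_ku\,Y^\beta\omega_{J\setminus\{k\}}$, of largest
weight $W$, to $dz$. Any other contribution to this component of $dz$ either is
a part with factor $Y_j$, or comes from a component whose index set omits $k$.
In both cases its weights are smaller than $W$. Hence $W$ is a weight of $dz$,
which is impossible since $dz\in K^\Gamma$.
\end{proof}

It remains to describe the modules $V_J$. For a monomial $P$, let $I(P)$ be the
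ideal of $\R$ generated by the $c_i$ with $N_i\mid P$.

\begin{lemma}[Echelon form]\label{echelon}
Let $P_1<\dots<P_r$ be the monomials $P$ with $X_JP\in\Gamma$. There is a chain
of $\R$-modules $0=V^{0}\subseteq\dots\subseteq V^{r}=V_J$ with
$V^{j}/V^{j-1}\cong I(P_j)$.
\end{lemma}

\begin{proof}
Put $V^{j}=U\cap(\R P_1+\dots+\R P_j)$. The coefficient of $P_j$ is a linear
form on $V^{j}$ with kernel $V^{j-1}$, and its values are in $I(P_j)$ by
\eqref{star}. If $N_i\mid P_j$, then (c), applied to $X_JP_j$, shows that
$(P_j/N_i)g_i\in V_J$. This vector has leading term $c_iP_j$, so it lies in
$V^j$ and the value $c_i$ is attained.
\end{proof}

\section{The syzygy theorem for a Bézout domain}

\begin{theorem}[Syzygy theorem for a discrete Bézout domain]\label{domain}
Let $\R$ be a discrete Bézout domain and $M=\Hm/U$, where $\LT(U)$ is finitely
generated for some monomial order. There is an exact sequence
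\[
0\to F_{n+1}\to F_n\to\dots\to F_1\to F_0\to M\to0
\]
in which each $F_q$ is a free $S$-module of finite rank.
\end{theorem}

\begin{proof}
Each ideal $I(P)$ is zero or free of rank one. By Lemma~\ref{echelon}, each
$V_J$ is therefore a free $\R$-module of finite rank. Take $F_0=\Hm$ and
$F_{q+1}=K^\Gamma_q$, and apply Theorem~\ref{truncation}.
\end{proof}

The proof also gives the ranks: that of $F_{q+1}$ is the number of pairs
$(J,P)$ such that $|J|=q$, $X_JP\in\Gamma$, and some $N_i$ divides $P$. By
\eqref{d}, the matrix of $F_{q+1}\to F_q$ has entries of degree at most~$1$ for
every $q\geq1$.

\begin{example}
In $S=\ZZ[X_1,X_2]$, ordered lexicographically with $X_2>X_1$, let $U$ be the
ideal with Gröbner basis $(4,\,2X_1,\,g)$, where $g=X_2-X_1$. With
$\delta=(1,1)$ we find $\Gamma=\{1,X_1,X_1^2,X_2,X_1X_2\}$. The modules
$V_\emptyset$, $V_{\{1\}}$, $V_{\{2\}}$, $V_{\{1,2\}}$ have the respective
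bases
\[
(4,\,2X_1,\,2X_1^2,\,g,\,X_1g),\qquad(4,\,2X_1,\,g),\qquad(4,\,2X_1),\qquad(4).
\]
Writing \eqref{d} in these bases and renaming $Y$ as $X$, we obtain the
resolution $0\to S\xrightarrow{B}S^5\xrightarrow{A}S^5\to U\to0$, where the
matrices act on rows:
\[
B=\begin{pmatrix}-X_2&2&4&X_1&-2\end{pmatrix},\qquad
A=\begin{pmatrix}
X_1&-2&0&0&0\\
0&X_1&-1&0&0\\
0&0&0&X_1&-1\\
X_2&-2&0&-4&0\\
0&X_2&-1&0&-2
\end{pmatrix}.
\]
\end{example}

\section{The syzygy theorem for a coherent Bézout ring}

In this section $\R$ is a discrete coherent Bézout ring. For $b\in\R$, we let
$b'$ denote a generator of $\Ann(b)$, so that $bS\cong S/b'S$. The modules
$K_q^\Gamma$ need not be free any more, but they belong to the following class.

\begin{definition}
An $S$-module $E$ is \emph{triangular of type} $(b_1,\dots,b_r)\in\R^r$ if it
has generators $x_1,\dots,x_r$ such that
\[
\{\,f\in S\;;\;fx_j\in\gen{x_1,\dots,x_{j-1}}\,\}=b_jS\qquad(1\le j\le r).
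\]
\end{definition}

Equivalently, there is a chain of submodules from $0$ to $E$ with successive
quotients $S/b_jS$. In particular, an extension of two triangular modules is
triangular.

We order the monomials of $S^r$, with basis $(\epsilon_1,\dots,\epsilon_r)$, by
\emph{position over term}: the larger index wins, and a fixed monomial order on
$S$ decides when the indices agree.

\begin{lemma}[Syzygies of a triangular module]\label{triangular}
Let $E$ be as in the definition, and let $L$ be the kernel of the map
$S^r\to E$, $\epsilon_j\mapsto x_j$. Then $L$ is triangular of type
$(b'_1,\dots,b'_r)$, and $\LT(L)=\bigoplus_j\gen{b_j}\epsilon_j$.
\end{lemma}

\begin{proof}
Put $L_j=L\cap\gen{\epsilon_1,\dots,\epsilon_j}$. By definition, the $j$th
coordinate maps $L_j$ onto $b_jS\cong S/b'_jS$, with kernel $L_{j-1}$. This is
the first assertion. The second follows because the leading term of a vector is
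found in its last nonzero coordinate.
\end{proof}

\begin{theorem}[Syzygy theorem for a discrete coherent Bézout ring]
\label{general}
Let $M=\Hm/U$, where $\LT(U)$ is finitely generated for some monomial order,
and let $p=n+1$. There are a resolution by free $S$-modules of finite rank
\[
\cdots\xrightarrow{\varphi_{p+2}}F_p\xrightarrow{\varphi_{p+1}}F_p
\xrightarrow{\varphi_p}F_{p-1}\to\dots\to F_0\xrightarrow{\varphi_0}M\to0,
\]
a basis $(\epsilon_1,\dots,\epsilon_r)$ of $F_p$, and $b_1,\dots,b_r\in\R$ such
that, for all $k\ge1$,
\begin{itemize}
\item $\LT(\Ker\varphi_p)=\bigoplus_j\gen{b_j}\epsilon_j$,
\item $\LT(\Ker\varphi_{p+2k-1})=\bigoplus_j\Ann(b_j)\epsilon_j$,
\item $\LT(\Ker\varphi_{p+2k})=\bigoplus_j\Ann(\Ann(b_j))\epsilon_j$,
\end{itemize}
the ideals being taken in $S$.
\end{theorem}

\begin{proof}
Theorem~\ref{truncation} gives an exact sequence
\[
0\to E_p\to\dots\to E_1\to F_0\to M\to0
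\]
with $F_0=\Hm$ and $E_{q+1}=K_q^\Gamma$; denote its maps by $\partial$. Each
$I(P)$ is a principal ideal $c\R\cong\R/c'\R$, so each $E_q$ is triangular by
Lemma~\ref{echelon}.

We make $E_q$ free for $q=1,\dots,p-1$ in turn, by the usual fibre product
construction. Lemma~\ref{triangular} provides a surjection
$\psi\colon F_q\to E_q$, where $F_q$ is free of finite rank and $\Ker\psi$ is
triangular. Replace $E_q$ by $F_q$, with outgoing map $\partial\psi$. Replace
$E_{q+1}$ by
\[
E'=\{\,(f,x)\in F_q\oplus E_{q+1}\;;\;\psi(f)=\partial x\,\},
\]
with outgoing map $(f,x)\mapsto f$ and incoming map $y\mapsto(0,\partial y)$.
The sequence remains exact. The module $E'$ is triangular because it maps onto
$E_{q+1}$ with kernel $\Ker\psi$.

We arrive at an exact sequence $0\to E\to F_{p-1}\to\dots\to F_0\to M\to0$ with
$E$ triangular, say of type $(b_1,\dots,b_r)$. Put $F_p=S^r$ and apply
Lemma~\ref{triangular} to $E$, then to the resulting kernel, and so on. This
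yields $\varphi_p,\varphi_{p+1},\varphi_{p+2},\dots$, and the modules of
leading terms of their kernels are
\[
\bigoplus\nolimits_j\gen{b_j}\epsilon_j,\qquad
\bigoplus\nolimits_j\gen{b'_j}\epsilon_j,\qquad
\bigoplus\nolimits_j\gen{b''_j}\epsilon_j,\qquad\dots
\]
Periodicity follows from $\Ann(\Ann(\Ann(b)))=\Ann(b)$.
\end{proof}

\subsection*{The choice of the monomial order}

In~\cite{GLNY} the same formulas are stated for Schreyer's order instead of
position over term. This version requires only a change of generators.

Given vectors $x_1,\dots,x_r$ in a free module with a monomial order,
\emph{Schreyer's order} on $S^r$ compares the monomials $X^\alpha\epsilon_j$
according to $X^\alpha\LM(x_j)$. We break ties in favour of the larger index,
which is the convention of~\cite{GLNY} with the list reversed. Positions with
$x_j=0$, to which this rule does not apply, are placed below the others.

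\begin{proposition}
In Lemma~\ref{triangular}, let $E$ be a submodule of a free module with any
monomial order. The generators $x_j$ can be chosen, without changing the type,
so that $\LT(L)=\bigoplus_j\gen{b_j}\epsilon_j$ for Schreyer's order.
Consequently, Theorem~\ref{general} also holds with Schreyer's order at each
step.
\end{proposition}

\begin{proof}
Zero generators at the head of the list have invertible $b_j$ and only add the
direct summands $S\epsilon_j$ to $L$. So assume $x_1\neq0$, and put
$y_1=b_1\epsilon_1$. For $j=2,\dots,r$ in turn, write
$b_jx_j=\sum_{i<j}f_ix_i$. Choose a monomial $t$ of $S$ that is a multiple of
all monomials of the $f_i$, and so large that $t\LM(x_{j-1})$ does not occur in
$x_j$. Replace $x_j$ by $x_j+tx_{j-1}$. The chain of submodules is unchanged,
and now $\LM(x_j)\ge t\LM(x_{j-1})\geq t\LM(x_i)$ for all $i<j$. Hence in
\[
y_j=b_j\epsilon_j-b_jt\,\epsilon_{j-1}-\sum\nolimits_{i<j}f_i\epsilon_i\in L
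\]
all monomials of position less than $j$ are smaller than $\epsilon_j$. Thus
$b_j\epsilon_j\in\LT(L)$.

Conversely, let $v\in L$ have last nonzero coordinate $v_j$. Write $v_j=b_jf$,
where $f$ has the same monomials as $v_j$. If $\LT(v)$ has position $j$, it is
a multiple of $b_j\epsilon_j$. Otherwise $v-fy_j\in L_{j-1}$ has the same
leading term as $v$, and we conclude by induction on~$j$.

For the last assertion, make this choice when defining
$\varphi_p,\varphi_{p+1},\dots$
\end{proof}

\section{The case of Gröbner rings}\label{sec:grobner}

A Bézout ring with a divisibility test is a \emph{Gröbner ring} if, in any
number of indeterminates, every finitely generated ideal $\mathfrak a$ has
$\LT(\mathfrak a)$ finitely generated for the lexicographic order. For such
rings the hypothesis on $\LT(U)$ is automatic.

\begin{corollary}[Syzygy theorem for a Gröbner Bézout ring]\label{cor}
Let $\R$ be a coherent Bézout ring with a divisibility test that is a Gröbner
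ring. Every finitely presented $S$-module has a resolution as in
Theorem~\ref{general}. If $\R$ is a domain, it has a finite free resolution of
length at most $n+1$.
\end{corollary}

\begin{proof}
Write the module as $\Hm/U$ with $U$ finitely generated. Regard $e_1,\dots,e_m$
as further indeterminates, and let $\mathfrak a$ be the ideal generated by $U$
in $S[e_1,\dots,e_m]$. It is homogeneous in the $e_\ell$, with components $0$
and $U$ in degrees $0$ and $1$. Take a lexicographic order and restrict it
to~$\Hm$. Then $\LT(\mathfrak a)$ has components $0$ and $\LT(U)$ in these
degrees. So the degree-one components of a finite generating system of
$\LT(\mathfrak a)$ generate $\LT(U)$, and Theorems~\ref{domain}
and~\ref{general} apply.
\end{proof}

Like~\cite{GLNY}, we take the examples of Gröbner rings from the literature.
They play no part in the preceding proofs.
\begin{itemize}
\item A Bézout domain of Krull dimension $\le1$ with a divisibility test is a
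Gröbner ring \cite[Corollary~6]{Y14}. This gives \cite[Corollaries 5.6 and
6.3]{GLNY}.
\item So is a coherent zero-dimensional Bézout ring with a divisibility test,
as recalled in the introduction of~\cite{GLNY}; for the local case see
\cite[Proposition~265 and Theorem~272]{Y15}. This gives \cite[Corollary 5.9 and
Theorem 6.4]{GLNY}.
\item So are $\ZZ$ and $\ZZ/N\ZZ$ \cite[Theorem~4.2.8]{AL}. This gives
\cite[Theorems 6.6 and 6.9]{GLNY}, modules being given by finite presentations.
In $\ZZ/N\ZZ$ we have $\Ann(b)=\gen{N/\gcd(N,b)}$ and $\Ann(\Ann(b))=\gen b$,
so the periodicity starts at $\varphi_p$.
\end{itemize}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

\bibitem{AL}
W.~W. Adams and P.~Loustaunau.
\emph{An introduction to Gröbner bases}.
Graduate Studies in Mathematics 3, American Mathematical Society, 1994.

\bibitem{AFSS}
M.~Albert, M.~Fetzer, E.~Sáenz-de-Cabezón, and W.~M. Seiler.
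On the free resolution induced by a Pommaret basis.
\emph{J. Symbolic Comput.}, 68, 4--26, 2015.

\bibitem{BS}
C.~Berkesch and F.-O. Schreyer.
Syzygies, finite length modules, and random curves.
arXiv:1403.0581, 2014.

\bibitem{Fau}
J.-C. Faugère.
A new efficient algorithm for computing Gröbner bases ($F_4$).
\emph{J. Pure Appl. Algebra}, 139, 61--88, 1999.

\bibitem{GLNY}
M.~Gamanda, H.~Lombardi, S.~Neuwirth, and I.~Yengui.
The syzygy theorem for Bézout rings.
\emph{Math. Comp.}, 89, 941--964, 2020.
Statements are quoted from the amended version, arXiv:1905.08117.

\bibitem{Lam}
T.~Y. Lam.
\emph{Serre's problem on projective modules}.
Springer, 2006.

\bibitem{LNY}
H.~Lombardi, S.~Neuwirth, and I.~Yengui.
Generalised Buchberger and Schreyer algorithms for strongly discrete coherent
rings. arXiv:2411.16460, 2024.

\bibitem{MRR}
R.~Mines, F.~Richman, and W.~Ruitenburg.
\emph{A course in constructive algebra}.
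Springer, 1988.

\bibitem{Sk}
E.~Sköldberg.
Resolutions of modules with initially linear syzygies.
arXiv:1106.1913, 2011.

\bibitem{Y14}
I.~Yengui.
The Gröbner ring conjecture in the lexicographic order case.
\emph{Math. Z.}, 276, 261--265, 2014.

\bibitem{Y15}
I.~Yengui.
\emph{Constructive commutative algebra: projective modules over polynomial
rings and dynamical Gröbner bases}.
Lecture Notes in Mathematics 2138, Springer, 2015.

\end{thebibliography}
\end{document}
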